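\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\I}{\mathbb I}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Qt}{Qt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\title{\bfseries\sffamily\large A SHORT PROOF OF THE GALOIS CORRESPONDENCE\\
FOR DIFFERENCE EQUATIONS WITH PERIODIC PARAMETERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

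\begin{document}
\maketitle

\begin{abstract}
We derive the Galois correspondence of Antieau, Ovchinnikov, and Trushin, in
every characteristic, from two applications of Artin's lemma on invariant
vectors. We also give a direct proof of their test for $\zeta$-difference
dependence of solutions of first-order $q$-difference equations.
\end{abstract}

\noindent{\footnotesize\textbf{\textit{2020 Mathematics Subject Classification:}}
Primary 12H10; Secondary 39A13.}

\section{Introduction}
In this paper, we give a short proof of the main theorem of the Galois theory of
linear difference equations with periodic parameters, due to Antieau,
Ovchinnikov, and Trushin \cite[Theorem~3.24]{AOT}. For a Picard--Vessiot
extension $L/K$, the theorem matches the closed subgroups of the Galois group
with the intermediate pseudofields over which $L$ is separable. We obtain it in
full as Theorem~\ref{thm:main}. Apart from elementary commutative algebra, the
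proof quotes only Chevalley's theorem on constructible sets, which is needed
once, to see that $L$ has no new constants.

The example to keep in mind is the equation $f(qz)=a(z)f(z)$ with
$a\in\CC(z)$, the parameter being the substitution $z\mapsto\zeta z$ for a root
of unity $\zeta$ of order $t$. One asks whether
$$f(z),\ f(\zeta z),\ \ldots,\ f(\zeta^{t-1}z)$$
are algebraically dependent. The principal application in \cite{AOT} is an
explicit answer in terms of the zeros and poles of $a$. We reprove this too
(Theorems~\ref{thm:app} and~\ref{thm:test}).

The delicate half of the correspondence says that a closed subgroup $H$ can be
recovered from its fixed ring $L^H$. Without parameters, van der Put and Singer
\cite{vdPS} deduce this from their torsor theorem. The proof in \cite{AOT},
like those in \cite{Kaplansky,HS}, studies a shortest polynomial that vanishes
on $H$ but not on the Galois group. Because of the zero divisors, it uses the
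structure theory of closed pseudofields, invariant bases, and a transitivity
lemma for idempotents. A second argument then shows that $L$ is separable over
$L^H$ (see \cite[2.10, 2.17--2.19, 3.19--3.22]{AOT}). The Hopf-algebraic method
of Takeuchi \cite{Takeuchi} and Amano and Masuoka \cite{AmanoMasuoka}, adapted
to difference parameters by Ovchinnikov and Wibmer \cite{OW}, passes from
intermediate rings to coideals of $L\otimes_KL$ by an extension of Sweedler's
theorem \cite{Sweedler}, and from coideals to Hopf ideals. A further step leads
back to automorphisms and fixed rings \cite[Theorem~2.5]{Amano}. That method
also gives a correspondence for non-reduced group schemes (compare
\cite[Theorem~3.26]{AOT}), which is not our subject here.

Our proof replaces these arguments by one observation. By Artin's lemma, the map
$$
L\otimes_{L^H}L\longrightarrow\prod_{h\in H}L,\qquad
a\otimes b\longmapsto\big(a\,h(b)\big)_h,
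$$
is injective. Hence $L\otimes_{L^H}L$ is reduced, which is separability.
Moreover, if $Y$ is a fundamental matrix, then the map sends
$Z=(Y\otimes1)^{-1}(1\otimes Y)$ to the list of all matrices of $H$. The
equations satisfied by $Z$ are therefore exactly the equations of $H$. Since
they also define $\Aut_\Sigma(L/L^H)$, the two groups coincide. The same lemma,
applied to the difference operator instead of $H$, yields the other half of the
correspondence. We need no corings, Hopf algebras, or quotient groups, no
uniqueness theorem for Picard--Vessiot rings, and nothing about closed
pseudofields beyond their definition.

The simplification lies in this way of combining the ingredients, which are
themselves known. For fields, Lemma~\ref{lem:artin} and
Corollary~\ref{cor:artin} are classical, and the argument is Artin's
\cite{Artin}. The corollary plays, for groups of automorphisms, the part that
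Sweedler's theorem plays for coideals. The matrix $Z$ and the tensor
$a\otimes b-b\otimes a$ used in Proposition~\ref{prop:GF} are standard tools
\cite{Takeuchi,Levelt,Amano,AOT}, and Proposition~\ref{prop:constants} condenses
the proofs of \cite[Theorem~2.15 and Proposition~3.5]{AOT}. The
shortest-relation argument in Theorem~\ref{thm:app} is also well known; for
criteria of this type, see Karr \cite{Karr} and Schneider
\cite[Theorem~9.1]{Schneider}. In Theorem~\ref{thm:test}, we count zeros and
poles as in \cite{AOT}, but a cyclotomic polynomial replaces the matrix
calculations.

Section~\ref{sec:defs} fixes the terminology and proves two lemmas.
Section~\ref{sec:PV} establishes the Galois correspondence.
Section~\ref{sec:app}, which can be read independently, treats first-order
$q$-difference equations.

\section{Basic definitions}\label{sec:defs}

\subsection{Difference rings}\label{sec:rings}
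All rings are commutative with $1$. For a group $\Gamma$, a \emph{$\Gamma$-ring}
is a ring $E$ on which $\Gamma$ acts by automorphisms. Stable ideals and
equivariant homomorphisms are called $\Gamma$-ideals and $\Gamma$-homomorphisms.
We call $E\ne0$ \emph{$\Gamma$-simple} if its only $\Gamma$-ideals are $0$ and
$E$. A \emph{$\Gamma$-module} over $E$ is an $E$-module $V$ with an additive
action of $\Gamma$ such that $\gamma(av)=\gamma(a)\gamma(v)$. We write
$V^\Gamma$ for the set of invariants.

Throughout, $\Sigma=\Sigma_0\oplus\Sigma_1$, where $\Sigma_0\cong\Z$ is
generated by $\sigma$ and $\Sigma_1$ is a finite abelian group. The elements of
$E^\sigma:=E^{\Sigma_0}$ are the \emph{constants} of a $\Sigma$-ring $E$. For a
tuple $z=(z_1,\ldots,z_m)$, put
$$E\{z\}=E[\tau z_i\mid\tau\in\Sigma_1,\ 1\le i\le m].$$
This is a finitely generated $E$-algebra. The letter $y$ is reserved for tuples
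whose translates $\tau y_i$ are independent variables, so that $E\{y\}$ is the
ring of $\Sigma_1$-polynomials. For $I\subset E\{y\}$ and $X\subset E^m$, let
$\V(I)\subset E^m$ be the zero set of $I$ and let $\I(X)\subset E\{y\}$ be the
vanishing ideal of $X$. The sets $\V(I)$ are called \emph{$\Sigma_1$-closed}.

\begin{definition}[\cite{Trushin,AOT}]
A \emph{$\Gamma$-pseudofield} is a $\Gamma$-simple ring that is absolutely flat,
that is, in which each principal ideal is generated by an idempotent. A
$\Sigma_1$-pseudofield $C$ is \emph{$\Sigma_1$-closed} if $\I(\V(I))=\sqrt I$
for all $m$ and all $\Sigma_1$-ideals $I\subset C\{y_1,\ldots,y_m\}$.
\end{definition}

An absolutely flat ring with finitely many idempotents is a finite product of
fields. This applies to a Noetherian $\Sigma$-pseudofield $L$ and to every
$\Sigma$-pseudofield inside $L$. Conversely, a $\Sigma$-subring $F\subset L$
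that is a finite product of fields is a $\Sigma$-pseudofield. Indeed, the unique
idempotent generating a $\Sigma$-ideal of $F$ is invariant, so it is $0$ or $1$
because $L$ is $\Sigma$-simple. Recall also that, over a finite product of
fields, all modules are projective and all submodules are direct summands.

\subsection{Invariants}
\begin{lemma}[Artin's lemma]\label{lem:artin}
Let a group $\Gamma$ act on a finite product of fields $E$, and let $V$ be a
$\Gamma$-module over $E$. Then $E^\Gamma$ is a finite product of fields, and the
map
$$E\otimes_{E^\Gamma}V^\Gamma\to V,\qquad a\otimes v\mapsto av,$$
is injective.
\end{lemma}
\begin{proof}
The group $\Gamma$ permutes the factors of $E$. Each orbit gives an invariant
idempotent, and these idempotents decompose $E$, $E^\Gamma$, $V$, and the map.
So we may assume that there is one orbit. Then $E$ is $\Gamma$-simple. In
particular, nonzero invariants are units, and $E^\Gamma$ is a field.

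Suppose that $v_1,\ldots,v_m\in V^\Gamma$ are linearly independent over
$E^\Gamma$ but not over $E$, with $m$ minimal. The first coefficients $a_1$ of
all relations $\sum a_iv_i=0$ over $E$ form a $\Gamma$-ideal, which is nonzero
by minimality. Hence there is a relation with $a_1=1$. Applying
$\gamma\in\Gamma$ and subtracting gives
$\sum_{i\ge2}(\gamma(a_i)-a_i)v_i=0$. By minimality, $\gamma(a_i)=a_i$ for all
$i$ and $\gamma$. This contradicts the independence over $E^\Gamma$.
\end{proof}

\begin{corollary}\label{cor:artin}
If a group $H$ acts on a finite product of fields $L$, then the ring
homomorphism
$$L\otimes_{L^H}L\to\prod_{h\in H}L,\qquad a\otimes b\mapsto\big(a\,h(b)\big)_h,$$
is injective.
\end{corollary}
\begin{proof}
Let $H$ act on $V=\prod_{h\in H}L$ by $(\gamma v)_h=\gamma(v_{\gamma^{-1}h})$.
The invariant vectors are the $(h(b))_h$ with $b\in L$. Thus $V^H\cong L$ as
$L^H$-modules, and our map is that of Lemma~\ref{lem:artin}.
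\end{proof}

\subsection{Specialization of constants}
\begin{lemma}\label{lem:spec}
Let $E$ be a Noetherian $\Sigma$-pseudofield such that $C=E^\sigma$ is
$\Sigma_1$-closed. Let $S=E\{z\}$ be a $\Sigma$-ring containing $E$, where $z$
is a finite tuple of constants of $S$, and put $I=\{P\in C\{y\}\mid P(z)=0\}$.
\begin{enumerate}
\item For each $c\in\V(I)$, there is a $\Sigma$-homomorphism of $E$-algebras
$\psi_c\colon S\to E$ with $\psi_c(z)=c$.
\item If $S$ is reduced and $0\ne u\in S$, then $\psi_c(u)\ne0$ for some
$c\in\V(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=C\{z\}\subset S^\sigma$, so that $B\cong C\{y\}/I$. Apply
Lemma~\ref{lem:artin} with $\Gamma=\Sigma_0$ and $V=S$. It shows that $C$ is a
finite product of fields, so that $E$ is projective over $C$, and that the
composite $E\otimes_CB\subset E\otimes_CS^\sigma\to S$ is injective. Hence
$S=E\otimes_CB$, and we define $\psi_c(a\otimes P(z))=aP(c)$.

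Now let $u\ne0$. As $E$ is a direct summand of a free $C$-module, there is a
$C$-linear map $\lambda\colon E\to C$ with $(\lambda\otimes\id)(u)\ne0$ in $B$.
Write this element as $P(z)$. If $S$ is reduced, then
$P\notin I=\sqrt I=\I(\V(I))$. Therefore $\lambda(\psi_c(u))=P(c)\ne0$ for some
$c\in\V(I)$.
\end{proof}

\section{Picard--Vessiot theory}\label{sec:PV}

\subsection{Picard--Vessiot ring}
Fix a Noetherian $\Sigma$-pseudofield $K$, of any characteristic, whose ring of
constants $C=K^\sigma$ is $\Sigma_1$-closed, and fix $A\in\GL_n(K)$. We identify
an invertible matrix with the tuple formed by its entries \emph{and the inverse
of its determinant}. In this way, $\GL_n(C)$ is a $\Sigma_1$-closed subset of
$C^{n^2+1}$.

\begin{definition}
A \emph{Picard--Vessiot ring} for $A$ is a $\Sigma$-simple ring $R\supset K$ of
the form $R=K\{Y\}$, where $Y\in\GL_n(R)$ satisfies $\sigma Y=AY$.
\end{definition}

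Since $\sigma^{\pm1}Y\in\GL_n(K)\,Y$, it makes no difference whether one adjoins
the $\Sigma_1$-translates of $Y$ or, as in \cite{AOT}, all of its
$\Sigma$-translates. We fix $R$ and $Y$, and let $L=\Qt(R)$ be the total ring of
fractions.

\begin{proposition}\label{prop:constants}
The ring $L$ is a Noetherian $\Sigma$-pseudofield, and $L^\sigma=C$.
\end{proposition}
\begin{proof}
The ring $R$ is finitely generated over $K$, and its nilradical is a proper
$\Sigma$-ideal. So $R$ is Noetherian and reduced, and $L$ is a finite product of
fields. Every $\Sigma$-ring between $R$ and $L$, including $L$, is
$\Sigma$-simple, because each of its nonzero ideals contains a nonzero element
of $R$.

Let $x\in L^\sigma$. The inclusion $K\{x\}\subset R\{x\}$ is an extension of
finite type of Noetherian rings. By Chevalley's theorem \cite[Tag~00FE]{Stacks},
the image of $\Spec R\{x\}$ in $\Spec K\{x\}$ is constructible. Being dense, it
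contains a nonempty open set. Thus there is $0\ne u\in K\{x\}$ such that every
prime of $K\{x\}$ not containing $u$ lies under a prime of $R\{x\}$.

Lemma~\ref{lem:spec} gives a $\Sigma$-homomorphism of $K$-algebras
$\psi\colon K\{x\}\to K$ with $\psi(u)\ne0$. Choose a maximal ideal
$\mathfrak m$ of $K$ that does not contain $\psi(u)$. Then
$\psi^{-1}(\mathfrak m)$ lies under a prime of $R\{x\}$. Hence $\ker\psi$
generates a proper $\Sigma$-ideal of $R\{x\}$, so $\ker\psi=0$. As
$x-\psi(x)\in\ker\psi$, we get $x\in K^\sigma=C$.
\end{proof}

\subsection{Galois group}
The \emph{Galois group} $G=\Aut_\Sigma(L/K)$ consists of the
$\Sigma$-automorphisms of $L$ that fix $K$ pointwise. For $g\in G$, the matrix
$M_g=Y^{-1}g(Y)$ is fixed by $\sigma$, so it lies in $\GL_n(C)$ by
Proposition~\ref{prop:constants}. It determines $g$, and $M_{gh}=M_gM_h$. We use
$g\mapsto M_g$ to regard $G$ as a subgroup of $\GL_n(C)$.

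Let $F$ be a $\Sigma$-pseudofield with $K\subset F\subset L$, and put
$G_F=\Aut_\Sigma(L/F)$. As in \cite[Definition~3.23]{AOT}, we say that $L$ is
\emph{separable} over $F$ if $L\otimes_FL$ is reduced. We view the $\Sigma$-ring
$L\otimes_FL$ as an $L$-algebra through the first factor, and set
$$
Z=(Y\otimes1)^{-1}(1\otimes Y)\in\GL_n(L\otimes_FL),\qquad
I_F=\{P\in C\{y\}\mid P(Z)=0\}.
$$
Then $\V(I_F)\subset\GL_n(C)$, and $\sigma Z=Z$ because $A\otimes1=1\otimes A$.
Each $g\in G_F$ defines a $\Sigma$-homomorphism of $L$-algebras
$\mu_g\colon L\otimes_FL\to L$, $a\otimes b\mapsto a\,g(b)$. It sends $Z$ to
$M_g$, so
\begin{equation}\label{eq:mu}
\mu_g(P(Z))=P(M_g)\qquad\text{for all }P\in C\{y\}.
\end{equation}

\begin{proposition}\label{prop:GF}
We have $G_F=\V(I_F)$; in particular, $G_F$ is $\Sigma_1$-closed. If $L$ is
separable over $F$, then $L^{G_F}=F$.
\end{proposition}
\begin{proof}
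By \eqref{eq:mu}, $G_F\subset\V(I_F)$. Conversely, let $M\in\V(I_F)$. The
subring $S=L\{Z\}$ of $L\otimes_FL$ contains $1\otimes R$, since
$1\otimes Y=(Y\otimes1)Z$. Take $\psi_M\colon S\to L$ from
Lemma~\ref{lem:spec} and define
$$g\colon R\to L,\qquad g(r)=\psi_M(1\otimes r).$$
This is a $\Sigma$-homomorphism of $K$-algebras with $g(Y)=YM$. It is injective
because $R$ is $\Sigma$-simple, and its image is $K\{YM\}=R$. So it extends to
an element $g\in G$ with $M_g=M$.

Write any $x\in L$ as $a/b$, where $a,b\in R$ and $b$ is a unit of $L$, and put
$$u=a\otimes b-b\otimes a=(b\otimes b)(x\otimes1-1\otimes x)\in S.$$
Then
\begin{equation}\label{eq:u}
\psi_M(u)=a\,g(b)-b\,g(a)=b\,g(b)\,\big(x-g(x)\big).
\end{equation}
If $x\in F$, then $u=0$, and \eqref{eq:u} gives $g(x)=x$. Hence $g\in G_F$,
which proves the first claim.

If $x\notin F$, then $u\ne0$. Indeed, $b\otimes b$ is a unit, and for an
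$F$-linear projection $\pi$ of $L$ onto $F$, the map $\id\otimes\pi$ sends
$x\otimes1-1\otimes x$ to $x-\pi(x)\ne0$. When $L$ is separable over $F$, the
ring $S$ is reduced, so Lemma~\ref{lem:spec} lets us choose $M$ with
$\psi_M(u)\ne0$. By \eqref{eq:u}, the corresponding $g\in G_F$ moves $x$.
\end{proof}

\subsection{Galois correspondence}
\begin{proposition}\label{prop:H}
Let $H$ be any subgroup of $G$, and let $F=L^H$. Then $F$ is an intermediate
$\Sigma$-pseudofield, $L$ is separable over $F$, and $G_F=\V(\I(H))$.
\end{proposition}
\begin{proof}
The ring $F$ contains $K$ and is $\Sigma$-stable, since $H$ commutes with
$\Sigma$. It is a finite product of fields by Lemma~\ref{lem:artin}, and hence a
$\Sigma$-pseudofield (Section~\ref{sec:rings}). By Corollary~\ref{cor:artin},
the map $(\mu_h)_{h\in H}$ embeds $L\otimes_FL$ in $\prod_{h\in H}L$. So
$L\otimes_FL$ is reduced. Moreover, by \eqref{eq:mu}, we have $P(Z)=0$ if and
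only if $P(M_h)=0$ for all $h\in H$. That is, $I_F=\I(H)$, and
Proposition~\ref{prop:GF} gives $G_F=\V(\I(H))$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.24]{AOT}}]\label{thm:main}
Let $\mathcal F$ be the set of $\Sigma$-pseudofields $F$, $K\subset F\subset L$,
over which $L$ is separable, and let $\mathcal G$ be the set of
$\Sigma_1$-closed subgroups of $G$. Then
$$F\mapsto\Aut_\Sigma(L/F)\qquad\text{and}\qquad H\mapsto L^H$$
are mutually inverse bijections between $\mathcal F$ and $\mathcal G$. A group
$H\in\mathcal G$ is normal in $G$ exactly when $L^H$ is stable under $G$.
\end{theorem}
\begin{proof}
If $F\in\mathcal F$, then $G_F\in\mathcal G$ and $L^{G_F}=F$ by
Proposition~\ref{prop:GF}. If $H\in\mathcal G$, then $L^H\in\mathcal F$ and
$G_{L^H}=\V(\I(H))=H$ by Proposition~\ref{prop:H}. For the last claim, use
$g(L^H)=L^{gHg^{-1}}$ in one direction and $gG_Fg^{-1}=G_{g(F)}$ in the other.
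\end{proof}

\begin{remark}
In \cite{AOT}, the extension $L/K$ is itself assumed to be separable. We did not
use this hypothesis, which just says that $K\in\mathcal F$. The words
``separable over $K$'' in the definition of $\mathcal F$ there are a misprint
for ``separable over $F$'', as the proof given there shows.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{General approach}
Suppose that $q\in\CC^*$ is not a root of unity and that $\zeta$ is a root of
unity of order $t$. Let $\Sigma=\Z\oplus\Z/t\Z$ act on $\CC(z)$ by
$\sigma_q(z)=qz$ and $\sigma_\zeta(z)=\zeta z$. For
$n=(n_0,\ldots,n_{t-1})\in\Z^t$ and a unit $x$ of a $\Sigma$-ring, write
$$\varphi_n(x)=\prod_{r=0}^{t-1}\sigma_\zeta^r(x)^{n_r}.$$
We begin with a standard fact about rational functions.

\begin{lemma}\label{lem:div}
Let $\kk\supset\CC$ be a field, and extend $\sigma_q$ to the rational function
field $\kk(z)$ so that it fixes $\kk$. A nonzero function
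$h=cz^m\prod_{\alpha\ne0}(z-\alpha)^{e(\alpha)}\in\CC(z)$ equals $\sigma_q(b)/b$
for some $b\in\kk(z)^*$ if and only if
$$m=0,\qquad c\in q^{\Z},\qquad
\sum_{d\in\Z}e(q^d\alpha)=0\ \text{ for all }\alpha\ne0.$$
In that case, one can take $b\in\CC(z)^*$.
\end{lemma}
\begin{proof}
The three conditions make sense over $\overline\kk$ and are preserved by
products and inverses. They hold for each of the functions
$$\frac{\sigma_q(z-\alpha)}{z-\alpha}=q\,\frac{z-\alpha/q}{z-\alpha},\qquad
\alpha\in\overline\kk.$$
Factoring $b$ over $\overline\kk$ shows that they are necessary. Conversely, the
group generated by these functions with $\alpha\in\CC$ contains $q$ (take
$\alpha=0$) and all $(z-q^d\alpha)/(z-\alpha)$. It therefore contains every $h$
that satisfies the conditions.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.1]{AOT}}]\label{thm:app}
Let $R\supset\CC(z)$ be a $\Sigma$-ring such that $\kk=R^{\sigma_q}$ is a field
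and $R$ contains the field $\kk(z)$. Let $f$ be a unit of $R$ with
$\sigma_q(f)=af$, where $a\in\CC(z)$. Then
$f,\sigma_\zeta(f),\ldots,\sigma_\zeta^{t-1}(f)$ are algebraically dependent
over $\kk(z)$ if and only if
\begin{equation}\label{eq:dep}
\varphi_n(a)=\sigma_q(b)/b\qquad
\text{for some }0\ne n\in\Z^t\text{ and }b\in\CC(z)^*.
\end{equation}
\end{theorem}
\begin{proof}
We have $\sigma_q(\varphi_n(f))=\varphi_n(a)\varphi_n(f)$. So \eqref{eq:dep}
implies $\varphi_n(f)/b\in\kk$, and clearing denominators gives a dependence.

Conversely, take a nontrivial relation $\sum_{n\in\Z^t}c_n\varphi_n(f)=0$ over
$\kk(z)$ with the fewest nonzero terms. These terms are units, so there are at
least two, and after dividing by one of them we have $c_0=1$. Applying
$\sigma_q$ and subtracting gives the shorter relation
$$\sum_{n\ne0}\big(\sigma_q(c_n)\varphi_n(a)-c_n\big)\varphi_n(f)=0,$$
whose coefficients must vanish. Choose $n\ne0$ with $c_n\ne0$. Then
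$\varphi_n(a)=\sigma_q(b)/b$ for $b=1/c_n\in\kk(z)$. Finally, $z$ is
transcendental over $\kk$, since a polynomial over $\kk$ that vanishes at $z$
vanishes at every $q^dz$. By Lemma~\ref{lem:div}, we may take $b\in\CC(z)^*$.
\end{proof}

\subsection{First-order $q$-difference equations}
Write $a\in\CC(z)^*$ as a finite product
$$
a=\lambda z^T\prod_i\ \prod_{j\in\Z/t\Z}\ \prod_{d\in\Z}
\big(z-\zeta^jq^dr_i\big)^{s_{j,d,i}},
$$
where the $r_i\in\CC^*$ are distinct modulo $\zeta^{\Z}q^{\Z}$. Put
$$a_{i,j}=\sum_ds_{j,d,i},\qquad P_i(x)=\sum_{j=0}^{t-1}a_{i,j}x^j\in\Z[x].$$
Let $D$ be the matrix with entry $P_i(\zeta^k)$ in row $k$ and column $i$, where
$0\le k<t$. If there are no $r_i$, every row counts as zero.

\begin{theorem}[{\cite[Theorem~4.9]{AOT}}]\label{thm:test}
Let $a$ and $D$ be as above.
\begin{enumerate}
\item If $T=0$ and $\lambda^w\in q^{\Z}$ for some integer $w\ge1$, then
\eqref{eq:dep} holds if and only if some row of $D$ is zero.
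\item Otherwise, \eqref{eq:dep} holds if and only if some row of $D$ with index
$k\ne0$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Encode $n\in\Z^t$ as $N=\sum_rn_rx^{-r}\in\Z[x]/(x^t-1)$. The orbits
$\zeta^jr_iq^{\Z}$ are pairwise distinct and contain all zeros and poles of
$\varphi_n(a)$ in $\CC^*$. The orders of $\varphi_n(a)$ along
$\zeta^jr_iq^{\Z}$ add up to $\sum_rn_ra_{i,j+r}$, which is the coefficient of
$x^j$ in $NP_i$. Let $\delta=T+\sum s_{j,d,i}$ be the degree of $a$. By
Lemma~\ref{lem:div}, condition \eqref{eq:dep} says that some $N\ne0$ satisfies
\begin{equation}\label{eq:N}
NP_i=0\ \text{ for all }i,\qquad T\cdot N(1)=0,\qquad
\lambda^{N(1)}\zeta^{\delta\sum_rrn_r}\in q^{\Z}.
\end{equation}

Given such an $N$, choose $k$ with $N(\zeta^k)\ne0$. Then $P_i(\zeta^k)=0$ for
all $i$, so row $k$ is zero. In case~2, the second condition and the $t$-th
power of the third force $N(1)=0$, so $k\ne0$.

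Conversely, suppose that row $k$ is zero, with $k\ne0$ in case~2. The minimal
polynomial $\Phi$ of $\zeta^k$ over $\Q$ then divides every $P_i$. Set $w=1$ in
case~2, and take
$$N=tw\,(x^t-1)/\Phi.$$
This is a nonzero element of $\Z[x]/(x^t-1)$ that annihilates every $P_i$. The
power of $\zeta$ in \eqref{eq:N} equals $1$, since $t$ divides each $n_r$. In
case~1, we have $T=0$ and $w\mid N(1)$. In case~2, we have $\Phi\ne x-1$, so
$N(1)=0$. In both cases, \eqref{eq:N} holds.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Amano} K.~Amano. On a discrepancy among Picard--Vessiot theories in
positive characteristics. arXiv:math/0612683.

\bibitem{AmanoMasuoka} K.~Amano and A.~Masuoka. Picard--Vessiot extensions of
Artinian simple module algebras. \emph{J. Algebra} 285 (2005), 743--767.

\bibitem{AOT} B.~Antieau, A.~Ovchinnikov, and D.~Trushin. Galois theory of
difference equations with periodic parameters. \emph{Comm. Algebra} 42 (2014),
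3902--3943. arXiv:1009.1159.

\bibitem{Artin} E.~Artin. \emph{Galois Theory}. Notre Dame Mathematical
Lectures~2, second edition, 1944.

\bibitem{HS} C.~Hardouin and M.~F. Singer. Differential Galois theory of linear
difference equations. \emph{Math. Ann.} 342 (2008), 333--377.

\bibitem{Kaplansky} I.~Kaplansky. \emph{An Introduction to Differential
Algebra}. Hermann, Paris, 1957.

\bibitem{Karr} M.~Karr. Summation in finite terms. \emph{J. ACM} 28 (1981),
305--350.

\bibitem{Levelt} A.~H.~M. Levelt. Differential Galois theory and tensor
products. \emph{Indag. Math. (N.S.)} 1 (1990), 439--449.

\bibitem{OW} A.~Ovchinnikov and M.~Wibmer. $\sigma$-Galois theory of linear
difference equations. \emph{Int. Math. Res. Not.} (2015), 3962--4018.
arXiv:1304.2649.

\bibitem{vdPS} M.~van der Put and M.~F. Singer. \emph{Galois Theory of
Difference Equations}. Lecture Notes in Mathematics 1666, Springer, 1997.

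\bibitem{Schneider} C.~Schneider. Parameterized telescoping proves algebraic
independence of sums. \emph{Ann. Comb.} 14 (2010), 533--552. arXiv:0808.2596.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\bibitem{Sweedler} M.~Sweedler. The predual theorem to the Jacobson--Bourbaki
theorem. \emph{Trans. Amer. Math. Soc.} 213 (1975), 391--406.

\bibitem{Takeuchi} M.~Takeuchi. A Hopf algebraic approach to the
Picard--Vessiot theory. \emph{J. Algebra} 122 (1989), 481--509.

\bibitem{Trushin} D.~Trushin. Difference Nullstellensatz in the case of finite
group. Preprint, 2009.

\end{thebibliography}
\end{document}
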